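\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{proposition}[equation]{Proposition}
\renewcommand{\qedsymbol}{$\blacksquare$}

\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\grad}{grad}
\DeclareMathOperator{\tr}{tr}
\newcommand{\oM}{\overline{M}}
\newcommand{\zS}{{}^0S^\ast\overline{M}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tn}{\widetilde{\nabla}}
\newcommand{\tP}{\widetilde{\Phi}}

\begin{document}

\title{A Short Proof of Gauge Equivalence for the Non-Abelian X-Ray Transform on Asymptotically Hyperbolic Spaces}
\author{Claude}
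\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Grebnev's theorem that, on a nontrapping asymptotically hyperbolic space of negative curvature, the non-abelian X-ray transform determines a unitary connection and a skew-Hermitian Higgs field up to gauge. The proof rests on one rescaled ordinary differential equation and one energy inequality for compactly supported sections, and it makes the required decay rate explicit. The same two tools then show that the theorem's hypotheses of fast decay and of the absence of twisted conformal Killing tensors can both be dropped.
\end{abstract}

\tableofcontents

\section{Conventions/notations}

\begin{enumerate}
\item Manifolds have dimension $n+1\geq2$. We take them to be connected, since components can be treated one at a time. Repeated indices are summed.
\item On a manifold with boundary, ``smooth'' means $C^\infty$ up to the boundary.
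\item A vector bundle and its pullbacks to sphere bundles are denoted by the same letter.
\item We write $(\cdot,\cdot)$ for the \emph{real part} of the $L^2$ inner product over the unit sphere bundle $SM$ with its Liouville measure, and $\|\cdot\|$ for the norm. A star on an operator denotes the formal adjoint.
\end{enumerate}

\section{Introduction}

\subsection{Motivation}

A beam crossing a medium may carry a vector, such as a spin, which the medium rotates along the way. The non-abelian X-ray transform records the total rotation along every ray, and one would like to reconstruct the medium from this record. Geometrically, the rays are geodesics and the medium is a connection together with an endomorphism field. A change of frame that is trivial at the ends of the rays cannot be detected, so recovery is possible at best up to gauge. Grebnev \cite{G} proved such a recovery theorem on a class of noncompact negatively curved manifolds. Our purpose is to show that his theorem has a short proof.

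\subsection{Asymptotically Hyperbolic Spaces}

Let $M$ be the interior of a compact manifold with boundary $\oM$, and let $\rho$ be a boundary defining function. A metric $g$ on $M$ is \textbf{asymptotically hyperbolic (AH)} if $\overline g=\rho^2g$ is a smooth metric on $\oM$ and $|d\rho|_{\overline g}=1$ on $\partial\oM$. Such a metric is complete and its sectional curvatures tend to $-1$ at $\partial\oM$ \cite{Ma}. In particular, if they are negative, then they are at most $-\kappa_0$ for a constant $\kappa_0>0$. None of our statements depends on the choice of $\rho$, so by \cite{GL} we may assume that on a collar of the boundary
$$g=\frac{d\rho^2+h}{\rho^2},$$
where $h=h_{\mu\nu}(\rho,y)\,dy^\mu dy^\nu$ is a smooth family of metrics on $\partial\oM$. The space is \textbf{nontrapping} if $\liminf_{t\to\pm\infty}\rho(\gamma(t))=0$ for every unit-speed geodesic $\gamma$.

\subsection{Results}

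Fix a nontrapping AH space and a smooth Hermitian vector bundle $\cE$ over $\oM$. By a \textbf{pair} $(\nabla,\Phi)$ we mean a smooth unitary connection in $\cE$ over $\oM$ and a skew-Hermitian \textbf{Higgs field} $\Phi\in\rho C^\infty(\oM;\End\cE)$. For a unit-speed geodesic $\gamma$ and a vector $e$ in the fiber over $\gamma(-\infty)\in\partial\oM$, solve
\begin{equation}\label{transport}
\nabla_{\dot\gamma}u+\Phi u=0,\qquad u(-\infty)=e.
\end{equation}
The \textbf{non-abelian X-ray transform} of the pair is the map $(\gamma,e)\mapsto u(+\infty)$.

Two pairs $(\nabla,\Phi)$ and $(\tn,\tP)$, with $A=\tn-\nabla$, induce a connection and a Higgs field acting on sections $L$ of $\End\cE$:
\begin{equation}\label{induced}
\nabla'L=\nabla\circ L-L\circ\tn=\nabla^{\End\cE}L-LA,\qquad \Psi L=\Phi L-L\tP.
\end{equation}
They are unitary and skew-Hermitian, respectively, for the Frobenius inner product. The space $\cR^3$ and the twisted conformal Killing tensors (CKTs) in the next statement are defined in Sections \ref{s:zero} and \ref{s:fourier}.

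\begin{theorem}\label{main}
Suppose that $(M,g)$ is a nontrapping AH space with negative sectional curvature and that $N\geq(n+5)/2$ is an integer. Let $(\nabla,\Phi)$ and $(\tn,\tP)$ be pairs with the same non-abelian X-ray transform such that
$$A\in\rho^NC^\infty(\oM;T^\ast\oM\otimes\End\cE),\qquad \tP-\Phi\in\rho^{N+1}C^\infty(\oM;\End\cE).$$
Suppose also that $\nabla'$ has no nontrivial twisted CKTs in $\cR^3$. Then there is a unitary $Q$ with $Q-\id\in\rho^{N+1}C^\infty(\oM;\End\cE)$ such that, over $\oM$,
\begin{equation}\label{gauge}
\tn=Q^{-1}\nabla Q,\qquad \tP=Q^{-1}\Phi Q.
\end{equation}
In particular $Q|_{\partial\oM}=\id$ and $Q-\id\in\cR^3$.
\end{theorem}

This contains the main theorem of \cite{G}, which is Theorem 2.8 there. That theorem assumes, for an unspecified $N$ depending on $(M,g)$, that both Higgs fields lie in $\rho^{N+1}C^\infty$ and that the symbols of both connections lie in $\rho^NC^\infty$. Our hypotheses on the differences follow by subtraction. The explicit value of $N$ answers a question raised after the statement in \cite{G}.

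We prove Theorem \ref{main} in Sections \ref{s:well}--\ref{s:gauge}, using no result of \cite{G}. The remaining sections are not needed for it. They show that a little more work gives the following.

\begin{theorem}\label{strong}
Suppose that $(M,g)$ is a nontrapping AH space with negative sectional curvature. Any two pairs with the same non-abelian X-ray transform satisfy (\ref{gauge}) for a unitary $Q\in C^\infty(\oM;\End\cE)$ with $Q|_{\partial\oM}=\id$.
\end{theorem}

\begin{corollary}\label{higgs}
On such a space, if $(\nabla,\Phi)$ and $(\nabla,\tP)$ have the same transform, then $\Phi=\tP$.
\end{corollary}

Corollary 2.11 of \cite{G} is the case of a flat connection and fast decay.

Let us outline the proof of Theorem \ref{main}. As usual, comparing the two transports along each geodesic gives a unitary $Q$ on $SM$, and one must show that $Q$ is independent of the direction. This requires two facts, and the simplification lies in how they are obtained.

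The first is that $Q$ has finite Fourier degree in the direction variable. In \cite[Sections 5.2--5.3]{G} the Pestov identity is extended to noncompactly supported sections, localized to single modes, and turned into a contraction inequality. The inequality is then iterated, with a cancellation between consecutive Higgs terms and a separate argument for $n=2$. We instead keep the Higgs field inside the identity and apply the identity once, to the whole high-frequency tail. Completing a square gives an inequality for compactly supported sections (Proposition \ref{tail}), and a cutoff finishes the argument in every dimension.

The second is the regularity of $Q$ at infinity, which in \cite[Section 5.4]{G} comes from Gr\"onwall estimates for successive derivatives of the geodesic flow. We rescale a geodesic by its initial distance to the boundary. The transport equation becomes an ODE on a finite interval that depends smoothly on this distance, and all derivatives are controlled at once (Proposition \ref{regularity}).

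\subsection{Prior Research Discussion}

The reduction to a linear transport equation, and the plan of proving finite degree and then excluding a twisted CKT, are those of Paternain, Salo and Uhlmann \cite{PSU12}, of Guillarmou, Paternain, Salo and Uhlmann \cite{GPSU}, and of \cite{G}. The paper \cite{GPSU} proves the analog of Theorem \ref{strong} on compact manifolds.

Applying the Pestov identity to a high-frequency tail is an idea from \cite{PSU13,PSU15}. It is used for connections without a Higgs field in \cite[Section 4]{GPSU}, and Proposition \ref{tail} extends that argument. A Pestov identity containing a Higgs field appears for surfaces in \cite{PSU12}. Paternain and Salo \cite{PS} rewrite the Pestov identity in terms of Fourier modes, in a form closely related to Lemma \ref{pestov}. They prove finite degree on compact manifolds, even without unitarity, by summing the localized identities with Carleman weights.

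The time change and the scaling in Proposition \ref{regularity} come from the study of short geodesics by Graham, Guillarmou, Stefanov and Uhlmann \cite{GGSU}, who use them for boundary determination. Recently Eptaminitakis and Grebnev \cite{EG} improved the regularity theorem of \cite{G}, proved boundary determination for connections and Higgs fields, and obtained gauge equivalence on simple AH surfaces by constructing holomorphic integrating factors. Thus Theorem \ref{strong} is due to them when $n=1$, and Section \ref{s:boundary} is a short version of their boundary determination. We have not found Theorem \ref{strong} in the literature for $n\geq2$. The conformal invariance of CKTs and their vanishing when negative curvature dominates, both used in Section \ref{s:ckt}, are known from \cite{DS,GPSU}. What we add there is the choice of conformal factor.

\section{Well-Definedness of the Transform}\label{s:well}

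By \cite[Lemma 2.3]{GGSU}, there is an $\varepsilon>0$ such that a unit-speed geodesic with $\rho<\varepsilon$ and $\dot\rho\le0$ at some time converges to a point of $\partial\oM$ as $t\to\infty$, with $\rho(\gamma(t))=O(e^{-t})$. Nontrapping supplies such a time for every geodesic and for its reverse. Since $|\dot\gamma|_{\overline g}=\rho$, in an orthonormal frame near either endpoint the equation in (\ref{transport}) is a linear ODE whose coefficient is skew-Hermitian and $O(e^{-|t|})$, hence integrable. So (\ref{transport}) has a unique solution $u(t)=U(t)e$, the limit $U(+\infty)$ exists, and $U(t):\cE_{\gamma(-\infty)}\to\cE_{\gamma(t)}$ is unitary for $-\infty\le t\le+\infty$.

\section{Geometric Preliminaries}

\subsection{The 0-Cosphere Bundle}\label{s:zero}

The map $v\mapsto v/\rho$ identifies $SM$, isometrically on each fiber, with the interior of the unit sphere bundle of $\overline g$ over $\oM$. This compact manifold with boundary is, after lowering an index, the \textbf{0-cosphere bundle} $\zS$. Over the collar we use the coordinates $(\rho,y,\xi,\eta)$ on it given by
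$$v=\rho\,(\xi\partial_\rho+\eta^\sharp),\qquad \xi^2+|\eta|^2=1,$$
where $\eta$ is a covector on $\partial\oM$, and $\sharp$ and $|\cdot|$ refer to $h$. In the canonical coordinates $(\log\rho,y;\xi,p)$, with $p=\eta/\rho$, the geodesic Hamiltonian is $\frac12(\xi^2+\rho^2|p|^2)$. Hence the geodesic equations are
\begin{equation}\label{geodesic}
\dot\rho=\rho\xi,\qquad \dot y=\rho\eta^\sharp,\qquad \dot\xi=-|\eta|^2-\tfrac\rho2\,\partial_\rho|\eta|^2,\qquad \dot\eta=\xi\eta-\tfrac\rho2\,\partial_y|\eta|^2.
\end{equation}

Let $E$ be a vector bundle over $\oM$. Following \cite{G}, a smooth section of $E$ over $SM$ belongs to $\cR^3$ if its components in smooth local frames over $\oM$, and their derivatives along up to three smooth vector fields on $\zS$, are locally $O(\rho^{(n+1)/2})$. Clearly
\begin{equation}\label{inR}
\rho^{N+1}C^\infty(\zS;E)\subseteq\cR^3\qquad\text{if }N\geq(n+5)/2.
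\end{equation}
Anything that is $O(\rho^{(n+1)/2})$ is in $L^2(SM)$, because the volume density of $g$ is $\rho^{-n-1}$ times that of $\overline g$.

\subsection{Derivatives and Curvatures}

Here and in Section \ref{s:fourier}, $(M,g)$ is any Riemannian manifold and $E$ is a Hermitian bundle with a unitary connection of curvature $F^E$. Let $X$ be the geodesic vector field. For a section $u$ of $E$ over $SM$, let $Du$ be its gradient along the spheres $S_xM$. This is a section of $v^\perp\otimes E$. The \textbf{vertical Laplacian} is $\Delta=D^\ast D$.

Take a local orthonormal frame $(e_i)$ of $TM$ and write $v=v^ie_i$, so that $Dv^i$ is the projection of $e_i$ onto $v^\perp$. Let $\nabla_i$ be the covariant derivative along the horizontal lift of $e_i$. With $R(\cdot,\cdot)$ the Riemann tensor, define
$$\X=v^i\nabla_i,\qquad Hu=Dv^i\otimes\nabla_iu,\qquad Fu=Dv^i\otimes F^E(v,e_i)u,\qquad RZ=R(Z,v)v.$$
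The operator $\X$ is covariant differentiation along the geodesic flow and also acts on sections $Z$ of $v^\perp\otimes E$. On both bundles $\X^\ast=-\X$, since the flow preserves the Liouville measure and the connections are metric.

We need three standard commutator formulas \cite[Section 3]{GPSU}:
\begin{equation}\label{comm}
[D,\X]=H,\qquad [\Delta,\X]=2D^\ast H-n\X,\qquad [\X,H]=RD+F.
\end{equation}
To check them, note that $\nabla_i$ commutes with $D$ and $\Delta$, because parallel transport is an isometry between the spheres. The first formula is then the product rule. So is the second: since $\Delta v^i=nv^i$,
$$[\Delta,\X]u=n\X u-2\langle Dv^i,D\nabla_iu\rangle,\qquad D^\ast Hu=n\X u-\langle Dv^i,D\nabla_iu\rangle.$$
For the third, work at a point where the frame is parallel and multiply the Ricci identity $[\nabla_i,\nabla_j]u=F^E(e_i,e_j)u-\langle R(e_i,e_j)v,Du\rangle$ by $v^iDv^j$.

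\subsection{Fourier Modes}\label{s:fourier}

Expanding in spherical harmonics on each $S_xM$ gives the orthogonal decomposition
$$u=\sum_{k\geq0}u_k,\qquad \Delta u_k=\lambda_ku_k,\qquad \lambda_k=k(k+n-1).$$
We write $u_{>m}=\sum_{k>m}u_k$, and similarly $u_{\geq m}$ and $u_{<m}$. The \textbf{degree} of $u$ is at most $m$ if $u_{>m}=0$. If $u=u_{\geq m}$, then
\begin{equation}\label{poincare}
\lambda_m\int_{S_xM}|u|^2\le\int_{S_xM}|Du|^2\qquad\text{for every }x.
\end{equation}
Multiplication by $v^i$ shifts the degree of a spherical harmonic by $\pm1$, so $\X u_k$ has only the modes $k\pm1$. A \textbf{nontrivial twisted CKT} is a nonzero smooth $u=u_m$ with $m\geq1$ and $(\X u)_{m+1}=0$.

On an AH space, a $\overline g$-orthonormal frame writes $\zS$ locally as a product of an open subset of $\oM$ with the round sphere. Both $D$ and $u\mapsto u_m$ act in the second factor only. Therefore, if $u\in\rho^kC^\infty(\zS;E)$, then every $u_m$ is in the same space and $|Du|=O(\rho^k)$.

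\section{Gauge Equivalence of Connections and Higgs Fields}\label{s:gauge}

In Sections \ref{s:pestov} and \ref{s:finite}, $(M,g)$ is any complete Riemannian manifold, $E$ is as above, and $\Psi$ is a smooth skew-Hermitian endomorphism field of $E$ over $M$. We put
$$P=\X+\Psi,\qquad G=F-(H\Psi),$$
where $(H\Psi)=Dv^i\otimes\nabla_i\Psi$. Thus $P^\ast=-P$, and $G$ is an operator of order zero.

\subsection{Pestov Identity}\label{s:pestov}

\begin{lemma}\label{pestov}
For every $w\in C_c^\infty(SM;E)$,
$$([\Delta,\X]w,Pw)=\|Hw\|^2-(RDw,Dw)-(Gw,Dw).$$
\end{lemma}

\begin{proof}
Since $\Psi$ commutes with $D$ and $\Delta$, (\ref{comm}) gives $[D,P]=H$ and $[P,H]=RD+G$. The adjoint of the first relation is $[D^\ast,P]=H^\ast$, so $[\Delta,\X]=[D^\ast D,P]=H^\ast D+D^\ast H$. Hence the left-hand side equals
$$(Dw,HPw)+(Hw,DPw)=(Dw,\,PHw-RDw-Gw)+(Hw,\,PDw+Hw).$$
The two terms containing $P$ cancel because $P^\ast=-P$.
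\end{proof}

\subsection{An Inequality for High-Frequency Tails}\label{s:finite}

\begin{proposition}\label{tail}
Suppose that $m\geq1$ and that $w\in C_c^\infty(SM;E)$ satisfies $w=w_{\geq m}$. Then
$$-(RDw,Dw)-(Gw,Dw)-\frac{2m+n}{4}\|\Psi w\|^2\le\|D(Pw)_{>m}\|^2.$$
\end{proposition}

\begin{proof}
Put $q=Pw$. For $k\le m$, only $w_{k+1}$ contributes to $(\X w)_k$, and so
$$([\Delta,\X]w)_k=(\lambda_k-\lambda_{k+1})(\X w)_k=-(2k+n)(\X w)_k.$$
For $k>m$ we use $[\Delta,\X]=2D^\ast H-n\X$ instead. Together these give
$$([\Delta,\X]w,q)=2(Hw,Dq_{>m})-\sum_{k\geq0}c_k\,((\X w)_k,q_k),$$
where $c_k=2k+n$ for $k\le m$ and $c_k=n$ for $k>m$. In both cases $0<c_k\le2m+n$. Now $(\X w)_k=q_k-\Psi w_k$, and completing the square yields
$$-((\X w)_k,q_k)=(\Psi w_k,q_k)-\|q_k\|^2\le\tfrac14\|\Psi w_k\|^2.$$
Therefore
$$([\Delta,\X]w,q)\le\|Hw\|^2+\|Dq_{>m}\|^2+\frac{2m+n}{4}\|\Psi w\|^2.$$
Substitute Lemma \ref{pestov} on the left and cancel $\|Hw\|^2$.
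\end{proof}

Let $-\kappa(x)$ be the largest sectional curvature at $x$, and let $|G|(x)$ and $|\Psi|(x)$ be the largest operator norms of $G$ and $\Psi$ over $S_xM$.

\begin{corollary}\label{vanish}
Suppose that $m\geq1$ and that, at every point of $M$,
\begin{equation}\label{theta}
\theta:=\kappa-\frac{|G|}{\sqrt{\lambda_m}}-\frac{2m+n}{4\lambda_m}|\Psi|^2>0.
\end{equation}
If $w\in C^\infty(SM;E)$ satisfies $w=w_{\geq m}$, $(Pw)_{>m}=0$ and $Dw\in L^2$, then $w=0$.
\end{corollary}

\begin{proof}
Apply Proposition \ref{tail} to $\chi w$ for a real $\chi\in C_c^\infty(M)$. By (\ref{poincare}), the left-hand side is at least $\int_{SM}\chi^2\theta|Dw|^2$. On the right we have $(P(\chi w))_{>m}=(d\chi(v)w)_{>m}$. Since $\|w\|\le\|Dw\|$ by (\ref{poincare}),
$$\int_{SM}\chi^2\theta|Dw|^2\le\|D(d\chi(v)w)\|^2\le4\sup|d\chi|^2\,\|Dw\|^2.$$
By completeness we can let $\chi\to1$ pointwise with $\sup|d\chi|\to0$. Fatou's lemma gives $Dw=0$, and then $w=0$ by (\ref{poincare}).
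\end{proof}

\subsection{Regularity of Solutions at Infinity}\label{s:reg}

\begin{proposition}\label{regularity}
Suppose that $(M,g)$ is a nontrapping AH space, that $E$ and its connection are smooth over $\oM$, and that $\Psi\in\rho C^\infty(\oM;\End E)$. Let $f\in\rho^kC^\infty(\zS;E)$ for an integer $k\geq1$. If a section $W$ of $E$ over $SM$ solves $PW=f$ along every geodesic and tends to zero at both of its ends, then $W\in\rho^kC^\infty(\zS;E)$.
\end{proposition}

\begin{proof}
Fix $z_0\in\partial\zS$, along with coordinates $y$ and a frame of $E$ near its base point. In this frame the equation reads $\dot W+\rho BW=\rho^k\check f$, where $B$ and $\check f$ are smooth on $\zS$. (The connection contributes a factor $\rho$ because $v=\rho(\xi\partial_\rho+\eta^\sharp)$.) Extend $h$, $B$ and $\check f$ smoothly to a neighborhood of their domains in the coordinates $(\rho,y,\xi,\eta)$.

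For a starting point $z$ near $z_0$ with $\delta=\rho(z)>0$, substitute
$$\rho=\delta s,\qquad \eta=s\zeta,\qquad d\sigma=s\,dt,\qquad W=\delta^kV.$$
With a prime for $d/d\sigma$, the geodesic equations (\ref{geodesic}) and the transport equation become
\begin{gather}
s'=\xi,\qquad y'=\delta s\zeta^\sharp,\qquad \xi'=-s|\zeta|^2-\tfrac\delta2s^2\partial_\rho|\zeta|^2,\qquad \zeta'=-\tfrac\delta2s\,\partial_y|\zeta|^2,\label{scaled}\\
V'+\delta BV=s^{k-1}\check f,\label{scaledV}
\end{gather}
where $h$, $B$ and $\check f$ are evaluated at $(\delta s,y,\xi,s\zeta)$. At $\sigma=0$ we have $s=1$, and $(\delta,y,\xi,\zeta)$ are the coordinates of $z$. The point is that this system is smooth across $\delta=0$ and $s=0$.

For $z=z_0$ we have $\delta=0$, so $y$ and $\zeta$ are constant and
$$s''=-|\zeta|^2s,\qquad s(0)=1,\qquad (s')^2+|\zeta|^2s^2=1.$$
Suppose that $\xi(z_0)\le0$. Then $s$ has a first positive zero, at which $s'=-1$. By smooth dependence on parameters and the implicit function theorem, for all $z$ near $z_0$ the function $s$ has a first positive zero $\sigma_+(z)$, which is simple and smooth in $z$. When $\delta>0$, the time $t=\int d\sigma/s$ tends to $+\infty$ as $\sigma\to\sigma_+$. So $V$ is the solution of the linear equation (\ref{scaledV}) with $V(\sigma_+)=0$. This solution is smooth in $(\sigma,z)$ up to $\delta=0$. Hence $\rho^{-k}W(z)=V(0)$ is smooth near $z_0$. If $\xi(z_0)>0$, use the first negative zero $\sigma_-(z)$ and the other end of the geodesic.

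Thus $\rho^{-k}W$ is smooth in a neighborhood of $\partial\zS$. By nontrapping every orbit enters this neighborhood in finite time, and solving $PW=f$ along the flow shows that $W$ is smooth on all of $SM$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}\label{s:proof}

Let $E=\End\cE$, with the connection $\nabla'$ and Higgs field $\Psi$ of (\ref{induced}).

\medskip\noindent\textit{Step 1: the candidate gauge.} Along each geodesic let $U$ and $\widetilde U$ be the solution operators of the two pairs from Section \ref{s:well}, and define $Q$ on $SM$ by
$$Q(\dot\gamma(t))=U(t)\widetilde U(t)^{-1}.$$
This is unitary. It takes solutions of $(\tn_{\dot\gamma}+\tP)u=0$ to solutions of $(\nabla_{\dot\gamma}+\Phi)u=0$, which means that $PQ=0$. It tends to $\id$ as $t\to-\infty$ by construction, and as $t\to+\infty$ because the two transforms agree.

\medskip\noindent\textit{Step 2: regularity.} The section $W=Q-\id$ tends to zero at both ends of every geodesic and solves
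$$PW=f,\qquad f=-P\,\id=A(v)+\tP-\Phi.$$
Here $f$ has degree at most one and lies in $\rho^{N+1}C^\infty(\zS;E)$. By Proposition \ref{regularity}, $W$ lies in the same space. In particular $DW\in L^2$.

\medskip\noindent\textit{Step 3: finite degree.} We have $\kappa\geq\kappa_0>0$. The functions $|G|$ and $|\Psi|$ are bounded, since $\nabla'$ and $\Psi$ are smooth over $\oM$ and $g$-unit vectors have $\overline g$-length $\rho$. As $\lambda_m\geq m^2$, condition (\ref{theta}) holds for large $m$. For such an $m$, the section $PW_{\geq m}=f-PW_{<m}$ has degree at most $m$, and $\|DW_{\geq m}\|\le\|DW\|<\infty$. Corollary \ref{vanish} gives $W_{\geq m}=0$.

\medskip\noindent\textit{Step 4: degree zero.} Suppose that the highest nonzero mode of $W$ is $W_l$ with $l\geq1$. Then $(\X W_l)_{l+1}=f_{l+1}=0$. Also $W_l\in\rho^{N+1}C^\infty(\zS;E)\subseteq\cR^3$ by Section \ref{s:fourier} and (\ref{inR}). This contradicts the hypothesis on twisted CKTs. Hence $W$ is independent of $v$ and belongs to $\rho^{N+1}C^\infty(\oM;E)$.

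Now $PQ=0$ reads $\nabla'_vQ+\Psi Q=0$. Its odd and even parts in $v$ give $\nabla'Q=0$ and $\Psi Q=0$ on $M$, and hence on $\oM$. By (\ref{induced}) these are the relations (\ref{gauge}). Finally $Q-\id\in\cR^3$ by (\ref{inR}).\hfill$\blacksquare$

\section{Proof of Theorem \ref{strong}}

\subsection{Absence of Twisted CKTs}\label{s:ckt}

\begin{proposition}\label{ckt}
Suppose that $(M,g)$ is a nontrapping AH space with negative sectional curvature and that $E$ is a Hermitian bundle with a smooth unitary connection over $\oM$. Then there are no nontrivial twisted CKTs in $L^2$, and hence none in $\cR^3$.
\end{proposition}

\begin{proof}
We change $g$ conformally so that its curvature dominates $F$, and then apply Corollary \ref{vanish}. The Riemannian formulas used below can be found in \cite[Chapters 7, 11, 12]{Lee}.

Let $u=u_m\in L^2$ be a twisted CKT with $m\geq1$. Extend it to $TM$ as a homogeneous harmonic polynomial of degree $m$ in $v$. The CKT equation says that the polynomial $\X u$ is divisible by $|v|^2$. The metric $\hat g=e^{2\varphi}g$ has geodesic vector field $X-2d\varphi(v)\,v\cdot\partial_v+|v|^2\grad\varphi\cdot\partial_v$ on $TM$. By Euler's identity,
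$$\hat\X(e^{2m\varphi}u)=e^{2m\varphi}\big(\X u+|v|^2\grad\varphi\cdot\partial_vu\big),$$
so $\hat u=e^{2m\varphi}u$ is a twisted CKT for $\hat g$. Moreover $|\hat F|=e^{-2\varphi}|F|$, and the sectional curvature of a plane $\Pi$ satisfies
$$e^{2\varphi}\hat K(\Pi)=K(\Pi)-\tr_\Pi\Hess\varphi-|d\varphi|^2+\big|d\varphi|_\Pi\big|^2\le-\kappa_0-\tr_\Pi\Hess\varphi.$$
Suppose that we can find a bounded smooth $\varphi$ with
\begin{equation}\label{weight}
\kappa_0+\tr_\Pi\Hess\varphi>|F|\qquad\text{for all planes }\Pi.
\end{equation}
Then $\hat g$ is complete, $\|D\hat u\|^2=\lambda_m\|\hat u\|^2<\infty$, and (\ref{theta}) holds for $\hat g$ with $\Psi=0$. Corollary \ref{vanish} gives $u=0$.

It remains to construct $\varphi$. By (\ref{geodesic}), $\dot\xi<0$ where $\xi=0$ and $\rho$ is small, so $\{\rho\geq\varepsilon\}$ has strictly convex boundary for small $\varepsilon$. A compact nontrapping manifold with strictly convex boundary is contractible \cite[Proposition 2.4]{PSU13}. Hence $M$ is simply connected, and so is a Cartan--Hadamard manifold. If $r$ is the distance from a point, then $r^2$ is smooth and $\Hess(r^2/2)\geq g$. It follows that $b=\sqrt{1+r^2}$ satisfies $|db|\le1$ and $\Hess b\geq b^{-3}g$.

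Take a nonnegative $\beta\in C_c^\infty(\mathbb R)$ equal to one on $[0,1]$, and set $\varphi=\tau\int_0^b\beta(t/\tau^2)\,dt$ for $\tau>0$. This function is bounded, and
$$\tr_\Pi\Hess\varphi\geq2\tau\,\beta(b/\tau^2)\,b^{-3}-\tau^{-1}\sup|\beta'|.$$
Since $|F|=O(\rho^2)$, the set $\{|F|\geq\kappa_0/2\}$ is compact. For large $\tau$ the right-hand side is at least $\sup|F|$ on that set and at least $-\kappa_0/2$ everywhere. This proves (\ref{weight}).
\end{proof}

\subsection{Removing the Decay Assumption}\label{s:boundary}

Define $Q$ as in Step 1 of Section \ref{s:proof}, which used no decay assumption. Choose $Q_0\in C^\infty(\oM;E)$ with $Q_0=\id$ on $\partial\oM$ and $\nabla'_{\partial_\rho}Q_0=0$ near $\partial\oM$, by parallel transport along the curves $y=\mathrm{const}$ followed by a cutoff. Then $W=Q-Q_0$ tends to zero at both ends of every geodesic and solves $PW=f$, where $f=-PQ_0$ has degree at most one. Near the boundary
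$$f=-\Psi Q_0-\rho\,\nabla'_{\eta^\sharp}Q_0,$$
which is affine in $\eta$ and has no term in $\xi$.

We claim that $f\in\rho^kC^\infty(\zS;E)$ for every $k\geq1$. This is clear for $k=1$. If it holds for $k$, then on the boundary $\check f=\rho^{-k}f$ has the form $\phi(y)+a(y)\eta$, with $a(y)$ linear. Take $z_0$ in the proof of Proposition \ref{regularity} with $\xi=0$ and $|\zeta|=1$, so that $s=\cos\sigma$ and $\sigma_\pm=\pm\pi/2$. The solution of (\ref{scaledV}) that vanishes at $\sigma_+$ also vanishes at $\sigma_-$ when $\delta>0$. By continuity the same is true at $\delta=0$, that is,
$$\int_{-\pi/2}^{\pi/2}\cos^{k-1}\sigma\,\big(\phi(y)+\cos\sigma\;a(y)\zeta\big)\,d\sigma=0.$$
Replacing $\zeta$ by $-\zeta$ shows that $\phi=0$ and $a=0$. So $f\in\rho^{k+1}C^\infty(\zS;E)$, which proves the claim.

By Proposition \ref{regularity}, $W$ vanishes to infinite order at $\partial\zS$. Steps 3 and 4 of Section \ref{s:proof} now apply to $W$, with Proposition \ref{ckt} in place of the hypothesis on twisted CKTs. Hence $Q=Q_0+W$ is a smooth unitary section over $\oM$ that equals $\id$ on $\partial\oM$ and satisfies (\ref{gauge}).\hfill$\blacksquare$

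\section{Injectivity over Higgs Fields}

To prove Corollary \ref{higgs}, take $Q$ from Theorem \ref{strong} with $\tn=\nabla$. Both $Q$ and $\id$ are then parallel for $\nabla'=\nabla^{\End\cE}$, and they agree on $\partial\oM$. Hence $Q=\id$ everywhere, and $\tP=\Phi$.\hfill$\blacksquare$

\begin{thebibliography}{99}

\bibitem{DS} N. S. Dairbekov and V. A. Sharafutdinov. On conformal Killing symmetric tensor fields on Riemannian manifolds. \textit{Mat. Tr.}, 13(1):85--145, 2010.

\bibitem{EG} N. Eptaminitakis and H. Grebnev. The non-Abelian X-ray transform on simple asymptotically hyperbolic surfaces. arXiv:2611.02264, 2026.

\bibitem{GGSU} C. R. Graham, C. Guillarmou, P. Stefanov, and G. Uhlmann. X-ray transform and boundary rigidity for asymptotically hyperbolic manifolds. \textit{Ann. Inst. Fourier (Grenoble)}, 69(7):2857--2919, 2019.

\bibitem{GL} C. R. Graham and J. M. Lee. Einstein metrics with prescribed conformal infinity on the ball. \textit{Adv. Math.}, 87(2):186--225, 1991.

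\bibitem{G} H. Grebnev. The non-abelian X-ray transform on asymptotically hyperbolic spaces. arXiv:2312.09408. Numbering refers to the latest arXiv version.

\bibitem{GPSU} C. Guillarmou, G. P. Paternain, M. Salo, and G. Uhlmann. The X-ray transform for connections in negative curvature. \textit{Comm. Math. Phys.}, 343(1):83--127, 2016.

\bibitem{Lee} J. M. Lee. \textit{Introduction to Riemannian manifolds}, volume 176 of \textit{Graduate Texts in Mathematics}. Springer, second edition, 2018.

\bibitem{Ma} R. Mazzeo. \textit{Hodge cohomology of negatively curved manifolds}. PhD thesis, Massachusetts Institute of Technology, 1986.

\bibitem{PS} G. P. Paternain and M. Salo. Carleman estimates for geodesic X-ray transforms. arXiv:1805.02163.

\bibitem{PSU12} G. P. Paternain, M. Salo, and G. Uhlmann. The attenuated ray transform for connections and Higgs fields. \textit{Geom. Funct. Anal.}, 22(5):1460--1489, 2012.

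\bibitem{PSU13} G. P. Paternain, M. Salo, and G. Uhlmann. Tensor tomography on surfaces. \textit{Invent. Math.}, 193(1):229--247, 2013.

\bibitem{PSU15} G. P. Paternain, M. Salo, and G. Uhlmann. Invariant distributions, Beurling transforms and tensor tomography in higher dimensions. \textit{Math. Ann.}, 363(1--2):305--362, 2015.

\end{thebibliography}

\end{document}
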